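# The limit distribution of the zeros of the Miller basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit distribution of the zeros of the modular forms $q^m+O(q^{\ell+1})$ as $|\ell|\to\infty$, for every real limit of $m/\ell$ and both signs of the weight. This gives the exact proportion of zeros on the unit arc and the curve that carries the others. We also find, up to a bounded error, the index $m$ at which the first zero leaves the arc. The results sharpen the main theorems of Chiriac and Jorza. They show that the limit curve conjectured by those authors is incorrect for fixed $m/\ell$, but correct as $m/\ell\to1$ with $\ell-m\to\infty$.

## 1. Introduction

Write an even integer as $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$. For $m<\ell$ there is a unique weakly holomorphic modular form of weight $k$ and level one with
$$g_{k,m}=q^m+O(q^{\ell+1})=\Delta^\ell E_{k'}P(j).$$
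Here $E_0=1$ and $P$ is monic of degree $D=\ell-m$. By *the zeros* we mean the $D$ zeros of $P(j)$, with multiplicity, on $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$. We identify this quotient with $\mathbb C$ by $j$ and represent its points in the closed standard fundamental domain $\mathcal F$. Put
$$\rho=e^{2\pi i/3},\qquad y_0=\sqrt3/2,\qquad \mathcal A=\{e^{i\theta}:\pi/2\le\theta\le2\pi/3\}.$$
We assume $\ell\ne0$. Then $m/\ell<1$ for $\ell>0$, and $m/\ell>1$ for $\ell<0$.

### Previous results

Duke and Jenkins [DJ], building on [RS], proved that all zeros lie on $\mathcal A$ if $m\le\ell-|\ell|$. Raveh [Ra] proved the same for $m\ge1$ and $\ell>4.5m+9.5$. Rudnick [Ru] located the zeros for fixed $D$.

Zilka [Z] found the limit density in positive weight under the assumption that all zeros lie on $\mathcal A$. The moment formulas of [Z] also give at least one zero off $\mathcal A$ when $m/\ell\to\delta\in(3/\pi,1)$.

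The strongest results known to us are those of Chiriac and Jorza [CJ], for large $|k|$:

- All zeros lie on $\mathcal A$ if $0\le m/\ell<0.6194$ or $m/\ell>1.1598$. Between these values there is a computer-generated lower bound for the proportion on $\mathcal A$.
- If $D\to\infty$ and $D<\alpha\log|k|/\log\log|k|$ with $\alpha<1$, the zeros approach $\mathcal S_{m/\ell}$, where
$$\mathcal S_\delta=\{\tau:24q/(1-\delta)\in\mathcal S\},\qquad \mathcal S=\{\xi:|\xi|\le1,\ |\xi e^{1-\xi}|=1\}.$$
- In positive weight the zeros have height $O(\log k)$.

They conjecture that for every $\delta>0$ the zeros approach the upper hull of $\mathcal A\cup\mathcal S_\delta$ as $m/\ell\to\delta$.

### New results

For real $\delta\neq1$ put $\epsilon=\operatorname{sgn}(1-\delta)$, $\lambda=|1-\delta|$ and
$$\phi_\delta(\tau)=-\epsilon\big(2\pi\delta\operatorname{Im}\tau+\log|\Delta(\tau)|\big).$$
Let $x_+=0$, $x_-=-\frac12$, $p_+=\rho$ and $p_-=i$. The following definitions are justified in Section 2.

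For $0<\lambda\le0.4$ there is a unique point $\tau_\delta=x_\epsilon+ib_\delta$ with $e^{-2\pi b_\delta}<1/50$ and $E_2(\tau_\delta)=\delta$. The level curve
$$\Gamma_\delta=\{\tau:\operatorname{Im}\tau\ge b_\delta,\ \phi_\delta(\tau)=\phi_\delta(\tau_\delta)\}$$
is a graph over the real axis. For each sign $\epsilon$ it passes through $p_\epsilon$ for exactly one value $\delta=\delta_\epsilon$, and
$$\delta_+=0.62025\ldots,\qquad\delta_-=1.15977\ldots.$$
For $\delta\in[\delta_+,\delta_-]\setminus\{1\}$, let $\mathcal A_\delta$ be the part of $\mathcal A$ on or above $\Gamma_\delta$, and let $\mathcal B_\delta=\Gamma_\delta\cap\mathcal F$. For $\delta\notin[\delta_+,\delta_-]$, let $\mathcal A_\delta=\mathcal A$ and $\mathcal B_\delta=\emptyset$.

**Theorem 1.** *Let $|\ell|\to\infty$ and $m/\ell\to\delta\in\mathbb R\setminus\{1\}$.*

*(a) The normalized counting measure of the zeros converges weakly to*
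$$\mu_\delta=\frac{6-2\pi\delta\sin\theta}{\pi(1-\delta)}\,d\theta\Big|_{\mathcal A_\delta}+\frac{|E_2(z)-\delta|}{|1-\delta|}\,|dz|\Big|_{\mathcal B_\delta}.$$

*(b) Every neighbourhood of $\mathcal A_\delta\cup\mathcal B_\delta$ eventually contains all the zeros, except possibly for one zero when $\delta\in\{3/\pi,2\sqrt3/\pi\}$.*

*(c) The proportion of zeros lying exactly on $\mathcal A$ tends to*
$$\begin{cases}1,&\delta\le\delta_+\text{ or }\delta\ge\delta_-,\\ \Pi(\delta),&\delta_+<\delta<3/\pi,\\ 0,&3/\pi\le\delta\le2\sqrt3/\pi,\\ 1-\Pi(\delta),&2\sqrt3/\pi<\delta<\delta_-,\end{cases}\qquad \Pi(\delta)=\frac{6\theta_\delta-3\pi+2\pi\delta\cos\theta_\delta}{\pi(1-\delta)}\in(0,1).$$
*Here $\theta_\delta\in(\pi/2,2\pi/3)$ is the unique solution of $\phi_\delta(e^{i\theta})=\phi_\delta(\tau_\delta)$. If $3/\pi<\delta<2\sqrt3/\pi$, then eventually no zero lies on $\mathcal A$.*

Put $\kappa_\epsilon=2\pi(\operatorname{Im}p_\epsilon-b_{\delta_\epsilon})$, so $\kappa_+=1.2498\ldots$ and $\kappa_-=1.2915\ldots$. Let $\nu=\operatorname{ord}_\rho E_{k'}$ if $\ell>0$, and $\nu=\frac12\operatorname{ord}_iE_{k'}$ if $\ell<0$.

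**Theorem 2.** *With $\epsilon=\operatorname{sgn}\ell$, put*
$$m_*=\delta_\epsilon\ell+\frac{\nu+1/2}{\kappa_\epsilon}\log|\ell|.$$
*There is an absolute constant $C$ such that the following holds for large $|\ell|$. If $m\le m_*-C$, all zeros lie on $\mathcal A$. If $m_*+C\le m<\ell$, at least one does not.*

**Theorem 3.** *(a) Suppose $D=o(|\ell|)$. Then eventually no zero lies on $\mathcal A$. If also $D\to\infty$, then the numbers $\xi=(24\ell/D)e^{2\pi iz}$, with $z$ a zero, approach $\mathcal S$ uniformly. Their limit distribution is $\frac1{2\pi}|1-\xi^{-1}|\,|d\xi|$ on $\mathcal S$.*

*(b) For all $\ell\neq0$ and $m<\ell$, the greatest height of a zero is $\frac1{2\pi}\log(1+|\ell|/D)+O(1)$, with an absolute implied constant.*

Theorems 1 and 2 replace the lower bounds of [CJ] by exact values, and they locate the zeros off the arc. Theorem 3 extends the range of the Szegő law from $D<\alpha\log|k|/\log\log|k|$ to $D=o(|k|)$, and it makes the height bound sharp. Section 7 disproves the conjecture of [CJ], corrects one bound stated there, and settles two conjectures of [Z].

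We use the contour integral and the sign-change argument of [DJ]. The height of the contour was optimized numerically in [CJ]. Here we pass the contour through the saddle point $\tau_\delta$ and evaluate the integral asymptotically. The resulting competition between a pole and a saddle is the known mechanism behind Szegő's theorem [Sz]; see [KKMM].

Throughout, $c$ denotes a small positive constant that may change from line to line.

## 2. The phase function

We drop the subscript $\delta$ from $\phi$ and $b$, and write $\phi_0=\phi(\tau_\delta)$. Recall that $E_2(i)=3/\pi$ and $E_2(\rho)=2\sqrt3/\pi$.

Let $\tau=x+iy$ and $w=\epsilon q=te^{i\vartheta}$, where $t=e^{-2\pi y}$ and $\vartheta=2\pi(x-x_\epsilon)$. With $\sigma$ the divisor sum, put
$$H(w)=24\sum_{n\ge1}\epsilon^{n+1}\frac{\sigma(n)}nw^n,\qquad H_1(w)=wH'(w)=\epsilon(1-E_2(\tau)).$$
The product formula for $\Delta$ gives
$$\phi=2\pi\lambda y+\operatorname{Re}H(w),\qquad \partial_y\phi=2\pi(\lambda-\operatorname{Re}H_1(w)).\tag{1}$$
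We will use the estimate
$$\sum_{n\ge2}n^2\sigma(n)50^{1-n}=0.24+0.0144+0.000896+\cdots<0.26.\tag{2}$$
It gives $H_1'\ge24\cdot0.87$ on $[0,1/50]$. So for $0<\lambda\le0.4$ the equation $H_1(r)=\lambda$ has a unique root $r=e^{-2\pi b}$ in $(0,1/50)$. This defines $\tau_\delta$. We have $b>0.62$, and $b$ is a smooth decreasing function of $\lambda$.

**Lemma 4.** *(a) For every $\delta\neq1$, real $u$ and $t=e^{-2\pi y}\le1/50$,*
$$\phi(x_\epsilon+u+iy)\le\phi(x_\epsilon+iy)-17t(1-\cos2\pi u).$$
*(b) If $0<\lambda\le0.4$, then $\partial_y\phi>0$ on $\{y\ge b\}\setminus(\tau_\delta+\mathbb Z)$.*

*Proof.* For $0\le\vartheta\le\pi$ we have $|\sin n\vartheta|\le n\sin\vartheta$. By (2), both $\partial_\vartheta\operatorname{Re}H$ and $\partial_\vartheta\operatorname{Re}H_1$ are therefore at most $-24\cdot0.74\,t\sin\vartheta$. Both real parts are even in $\vartheta$. This proves (a). It also gives $\operatorname{Re}H_1(w)\le H_1(|w|)\le\lambda$ for $|w|\le r$, with equality throughout only at $w=r$. Now (b) follows from (1). ∎

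Since $\phi\to\infty$ as $y\to\infty$, the lemma shows that $\Gamma_\delta$ is the graph of a continuous, even, 1-periodic function. This function is real-analytic off $x_\epsilon+\mathbb Z$. A point lies on or above $\Gamma_\delta$ if and only if $y\ge b$ and $\phi\ge\phi_0$.

**Lemma 5.** *Let $G(y)$ be the value of $\log|\Delta|$ at the point of $\mathcal A$ of height $y\in[y_0,1]$. Then $G$ is Lipschitz and strictly concave, and $G'(y_0)=-4\sqrt3$.*

*Proof.* At $\rho$ the gradient of $\log|\Delta|$ is $(0,-2\pi E_2(\rho))$, which gives $G'(y_0)$.

The function $f(s)=\log|\Delta(ie^{-is})|=G(\cos s)$ is smooth and even. Hence $G'=-f'/\sin s$ is bounded. Moreover $G''\sin^3s=f''\sin s-f'\cos s$. The right side vanishes at $0$ and has derivative $(f'''+f')\sin s$. So it suffices to prove $f'''+f'<0$ on $(0,\pi/6]$.

With $\zeta=-2\pi ne^{-is}$ we have $q^n=e^\zeta$ and $(\partial_s^3+\partial_s)e^\zeta=i\zeta^2(\zeta+3)e^\zeta$. Therefore
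$$f'''+f'=-96\pi^2\sum_{n\ge1}n\sigma(n)\,|2\pi ne^{-is}-3|\,|q|^n\sin\beta_n,$$
where $\beta_n=2\pi n\sin s-2s+\arg(2\pi ne^{-is}-3)$. The last argument lies in $[-2s,0]$, because it is nonpositive and its derivative has modulus at most $2\pi/(2\pi-3)<2$. Using $\sin s\ge3s/\pi$, we get
$$2s\le\beta_n\le2\pi n\sin s-2s.$$
In particular $\beta_1\le2\pi/3$, so $\sin\beta_1\ge\sin2s>1.6s$. After division by $|2\pi e^{-is}-3||q|$, the terms with $n\ge2$ in the sum have total modulus at most
$$s\sum_{n\ge2}n\sigma(n)\frac{(2\pi n+3)(2\pi n-2)}{2\pi-3}e^{-\pi\sqrt3(n-1)}=s\,(1.302\ldots+0.025\ldots+\cdots)<1.4s.$$
So the first term determines the sign. ∎

**The constants $\delta_\pm$.** Fix $\epsilon$, put $t_p=e^{-2\pi\operatorname{Im}p_\epsilon}$, and let
$$\Lambda(\lambda)=\phi(p_\epsilon)-\phi_0=H_1(r)\log(r/t_p)-H(r)+H(-t_p).$$
Since $\tau_\delta$ is a critical point of $\phi$,
$$\Lambda'(\lambda)=2\pi(\operatorname{Im}p_\epsilon-b).\tag{3}$$
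Thus $\Lambda$ is strictly increasing in the range $b\le y_0$. Six terms of each series, with tails below $10^{-10}$, show that it changes sign in this range, at
$$0.0151223<r<0.0151225\quad(\epsilon=+),\qquad 0.0067946<r<0.0067947\quad(\epsilon=-).$$
We define $\delta_\epsilon=1-\epsilon H_1(r)$ at this root. This gives the numerical values in Section 1.

**Lemma 6.** *Let $0<\lambda\le0.4$.*

1. *If $3/\pi<\delta<2\sqrt3/\pi$, then $\mathcal A$ lies strictly below $\Gamma_\delta$.*
2. *If $\delta_+\le\delta\le3/\pi$ or $2\sqrt3/\pi\le\delta\le\delta_-$, then $\Gamma_\delta$ meets $\mathcal A$ in exactly one point $e^{i\theta_\delta}$. The arc $\mathcal A_\delta$ is given by $\theta\le\theta_\delta$ in the first range and by $\theta\ge\theta_\delta$ in the second. The meeting point is $\rho,i,\rho,i$ for $\delta=\delta_+,3/\pi,2\sqrt3/\pi,\delta_-$ respectively, and otherwise it is interior to $\mathcal A$.*
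3. *If $\delta\notin[\delta_+,\delta_-]$, then $\mathcal A$ lies strictly above $\Gamma_\delta$.*

*Proof.* On $\mathcal A$ the function $\phi$ equals $\psi(y)=-\epsilon(2\pi\delta y+G(y))$.

Let $\epsilon=+$. Lemma 5 gives $\psi'\ge4\sqrt3-2\pi>0$. If $\delta\ge3/\pi$, then $b\ge1$ and the claims are immediate. If $\delta<3/\pi$, then $\psi(1)>\phi_0$ by Lemma 4(b). When $y_0\le b<1$, Lemma 4(a) gives $\psi(b)<\phi_0$. When $b<y_0$, the quantity $\psi(y_0)-\phi_0=\Lambda$ has the sign of $\delta_+-\delta$. The claims follow from the monotonicity of $\psi$.

Let $\epsilon=-$. Now $\psi$ is strictly concave and $\psi'(y_0)=2\pi\delta-4\sqrt3$. If $\delta\le2\sqrt3/\pi$, then $b\ge y_0$ and $\psi$ is strictly decreasing. For $b\le y\le1$, Lemma 4(a) then gives $\psi(y)\le\psi(b)\le\phi_0$, with equality throughout only if $y=b=y_0$. If $\delta>2\sqrt3/\pi$, then $b<y_0$, and $\psi(y_0)>\phi_0$ by Lemma 4(b). Also $\psi(1)-\phi_0=\Lambda$ has the sign of $\delta-\delta_-$. The claims follow from concavity. ∎

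Write $\tau\sim z$ for $\mathrm{SL}_2(\mathbb Z)$-equivalence. Since $y^6|\Delta|$ is invariant,
$$\phi(\tau)-\phi(z)=h(\operatorname{Im}\tau)-h(\operatorname{Im}z)\quad\text{for }\tau\sim z,\qquad h(y)=\epsilon(6\log y-2\pi\delta y).\tag{4}$$
The next lemma shows that only the highest poles of our integrand matter.

**Lemma 7.** *Let $0<\lambda\le0.4$, $z\in\mathcal F$, $\tau\sim z$ and $b\le\operatorname{Im}\tau<\operatorname{Im}z$. Then $\phi(\tau)<\phi(z)$.*

*Proof.* Put $y=\operatorname{Im}z$ and $y'=\operatorname{Im}\tau$. We must show $h(y')<h(y)$.

Let $\epsilon=+$. As $\tau$ is not a translate of $z$, we have $y'\le1/y$, and so $b\le y'<1$. Thus $\delta<3/\pi$, and $h$ is strictly increasing on $(0,1]$. This settles the case $y\le1$. If $y>1$, then $b\le1/y$, and Lemma 4(b) gives $\phi(i/y)<\phi(iy)$. By (4), $h(y')\le h(1/y)<h(y)$.

Let $\epsilon=-$, so that $h$ is strictly convex. Put $E(u)=E_2(-\frac12+iu)$, so that $\delta=E(b)$. For $e^{-2\pi u}\le1/50$, estimate (2) gives
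$$E>1,\qquad|E'|<171e^{-2\pi u},\qquad E''>700e^{-2\pi u}.$$
We have $E(y_0)=3/(\pi y_0)$. Ramanujan's identity $12q\,dE_2/dq=E_2^2-E_4$ gives $E'(y_0)=-3/(2\pi y_0^2)$.

Suppose $b\ge y_0$. For $u\ge y_0$ we have $(uE)'>1-171ue^{-2\pi u}>0$. Hence $b\delta\ge3/\pi$, that is, $h'(b)\ge0$. So $h$ is strictly increasing on $[b,\infty)$.

Suppose $b<y_0$. The function
$$F(u)=\frac3\pi\,\frac{\log(y_0/u)}{y_0-u}=\frac3\pi\int_0^1\frac{dt}{y_0+t(u-y_0)}$$
has the same value and derivative at $y_0$ as $E$. On $[b,y_0]$ we have $F''\le2/(\pi b^3)<3<E''$. Hence $\delta>F(b)$, which says that $h(b)<h(y_0)$. Since $y\ge y_0$, convexity gives first $h(b)<h(y)$ and then $h(y')<h(y)$. ∎

## 3. The contour integral

From now on $L=|\ell|$, $\hat\delta=m/\ell$ and $\hat\lambda=D/L$. We write $\hat\phi=\phi_{\hat\delta}$ and $\hat\tau=\tau_{\hat\delta}$. Put
$$W=q^m\Delta^{-\ell},\qquad T=W/E_{k'},\qquad K=E_{14-k'}/\Delta,\qquad\text{so that }|W|=e^{L\hat\phi}.$$
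For a contour running once around $\mathbb H/\mathbb Z$ from left to right, let
$$I(x)=\int\frac{W(\tau)K(\tau)}{j(\tau)-x}\,d\tau.$$

We have $T=P(j)+O(q)$ and $WK=-Tj'/(2\pi i)$. On a sufficiently high horizontal line the term $O(q)$ contributes nothing, so Cauchy's formula gives $P(x)=I(x)$. This is the formula of [DJ]. Lowering the contour gives, for non-elliptic $z$ with no equivalent point on the contour,
$$P(j(z))=\sum_{\tau}T(\tau)+I(j(z)).\tag{5}$$
The sum is over the points $\tau\sim z$ above the contour, modulo $\mathbb Z$. For elliptic $z$ it is replaced by $-2\pi i$ times the sum of the residues.

For $z=e^{i\theta}\in\mathcal A$, the function $R(\theta)=e^{ik\theta/2+2\pi m\sin\theta}g_{k,m}(z)$ is real, because $g_{k,m}$ has real coefficients. Put $\Theta(\theta)=k\theta/2+2\pi m\cos\theta$. The factor that turns $P(j(z))$ into $R(\theta)$ turns $T(z)$ and $T(-1/z)$ into $e^{i\Theta}$ and $e^{-i\Theta}$. Hence, for non-elliptic $z$,
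$$|R-2\cos\Theta|=\frac{|P(j(z))-T(z)-T(-1/z)|}{|T(z)|}.\tag{6}$$
If $\hat\delta\notin[3/\pi,2\sqrt3/\pi]$, then $\Theta'=\ell(6-2\pi\hat\delta\sin\theta)+k'/2>0$. On any interval where $|R-2\cos\Theta|<2$, there is then a zero strictly between any two consecutive solutions of $\Theta\in\pi\mathbb Z$.

Finally, $j-1/q$ is bounded on $\mathcal F$. So for small $q=q(\tau)$, uniformly in $z\in\mathcal F$,
$$\frac{K(\tau)}{j(\tau)-j(z)}=\frac{1+O(q)}{1-q/q(z)+O(q)},\qquad W=q^{-D}\exp\big(24\ell q+O(Lq^2)\big).\tag{7}$$

**Proof of Theorem 3(b).** Take the contour $|q|=t$, where $t=c\min(1,\hat\lambda)$ and $c\le1/50$ is a small absolute constant. Suppose $|q(z)|\le t/10$. Then $z$ is the only pole above the contour, and (7) gives
$$|I|\le t^{-D}e^{25Lt},\qquad |T(z)|\ge\tfrac12(10/t)^De^{-25Lt}.$$
Since $50Lt\le D$ and $10^D>2e^D$, formula (5) shows that $z$ is not a zero. This proves the upper bound.

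Comparing the coefficients of $q^{1-D}$ in $T=P(j)+O(q)$ shows that the mean of the roots of $P$ is $-24\ell/D+O(1)$. As $j-1/q$ is bounded on $\mathcal F$, the lower bound follows. ∎

## 4. Proof of Theorem 1

Here we treat $\delta\in[\delta_+,\delta_-]\setminus\{1\}$. The remaining values are treated in Section 6.1. We may pass to subsequences freely, so we fix $k'$. Note that $\hat\phi\to\phi$ locally uniformly and $\hat\tau\to\tau_\delta$.

### Step 1. Points above the curve

Let $z_0\in\mathcal F$ be non-elliptic and strictly above $\Gamma_\delta$. Choose $B<b$ so close to $b$ that no point equivalent to $z_0$ has height in $[B,b)$, and that $\phi<\phi(z_0)$ on the line of height $B$. Apply (5) on this line. By Lemma 7, uniformly for $z$ near $z_0$,
$$P(j(z))=O\big(e^{-cL}|T(z)|\big)+\begin{cases}T(z),&|z_0|>1,\\ T(z)+T(-1/z),&|z_0|=1.\end{cases}\tag{8}$$

### Step 2. Points below the curve

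Let $\Omega$ be the image under $j$ of the points of $\mathcal F$ strictly below $\Gamma_\delta$. It is open, since $\Gamma_\delta$ is symmetric about the imaginary axis. Let $z_0$ be such a point. By (4) and Lemma 7, every $\tau\sim z_0$ of height at least $b$ satisfies $\phi(\tau)\le\phi(z_0)<\phi_0$. In particular $j_0:=j(\tau_\delta)\notin\Omega$.

Use the line of height $b$, indented slightly downwards at any point equivalent to $z_0$. For $x$ near $j(z_0)$, the residues can be written as integrals over fixed small circles on which $\phi<\phi_0$. This also covers elliptic $z_0$. By Lemma 4(a), $\phi<\phi_0$ on the contour away from $\tau_\delta$.

Fix a small $\eta>0$, and move the segment $[\tau_\delta-\eta,\tau_\delta+\eta]$ vertically so that it passes through $\hat\tau$. All other pieces are exponentially smaller than $|W(\hat\tau)|=e^{L(\phi_0+o(1))}$. Thus
$$\frac{P(x)}{W(\hat\tau)}=\int_{-\eta}^{\eta}V(u)\frac{K(\hat\tau+u)}{j(\hat\tau+u)-x}\,du+O(e^{-cL}),\qquad V(u)=\frac{W(\hat\tau+u)}{W(\hat\tau)}.$$
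Lemma 4(a) gives $|V(u)|\le e^{-cLu^2}$ for $|u|\le\frac12$. Since $W'(\hat\tau)=0$, Taylor's formula gives
$$V(u/\sqrt L)\to e^{-u^2/2v},\qquad 1/v=4\pi^2rH_1'(r)>0.$$

Let $s$ and $d$ be the orders of vanishing of $K$ and $j-j_0$ at $\tau_\delta$. Put $\varrho=|\hat\tau-\tau_\delta|+L^{-1/2}$, which tends to $0$, and
$$M_n=\int_{-1/2}^{1/2}V(u)\,K(\hat\tau+u)\,(j(\hat\tau+u)-j_0)^n\,du.$$
Expanding $1/(j-x)$ in powers of $j-j_0$ gives, locally uniformly on $\Omega$,
$$\frac{P(x)}{W(\hat\tau)}=-\frac{M_0}{x-j_0}-\frac{M_1}{(x-j_0)^2}+O(L^{-1/2}\varrho^{s+2d}).\tag{9}$$

**Claim.** *The error in (9) is $o(|M_0|+|M_1|)$. If $s=0$, then also $M_1=o(M_0)$.*

Pass to a subsequence along which $(\hat\tau-\tau_\delta)/\varrho\to\xi$ and $L^{-1/2}/\varrho\to\beta$. Then $|\xi|+\beta=1$. Let $Z$ be a centred real Gaussian variable of variance $v$. Dominated convergence gives
$$L^{1/2}\varrho^{-s-nd}M_n\to c_n\,\mathbb E(\xi+\beta Z)^{s+nd},\qquad c_n\ne0.$$
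The claim holds if this limit is nonzero for $n=0$ or $n=1$. In particular it holds if $s=0$.

If $s>0$, then $\tau_\delta$ is $\rho$ or $i$, so $\delta$ is $2\sqrt3/\pi$ or $3/\pi$. There are three cases.

- $(d,s)=(3,1)$. If the limit vanishes for $n=0$, then $\xi=0$. The expectation for $n=1$ is then $3v^2\neq0$.
- $(d,s)=(3,2)$. If the limit vanishes for $n=0$, then $\beta^2v=-\xi^2\ne0$. The expectation for $n=1$ is then $\xi^5(1-10+15)\ne0$.
- $(d,s)=(2,1)$. The limit for $n=0$ is nonzero unless $\xi=0$.

It remains to treat $(d,s)=(2,1)$ with $\xi=0$. Then $\tau_\delta=i$, $4\mid k$, $\varrho\sim L^{-1/2}$ and $\hat\tau-i=o(L^{-1/2})$. It follows that $\alpha:=k/2-2\pi m=o(\sqrt L)$ and $W(i)/W(\hat\tau)\to1$.

With an exponentially small error we may compute $M_n$ on the path $\tau=ie^{it}$, $|t|\le\eta$, which is tangent to the horizontal line at the saddle $i$. By modularity, $\Delta(ie^{it})=e^{-6it}|\Delta(ie^{it})|$, and $\tilde K(t)=e^{i(1-k'/2)t}K(ie^{it})$ is odd with a simple zero at $0$. Hence
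$$WK\,d\tau=-|W|\,\tilde K(t)\,e^{i\chi(t)}dt,\qquad\chi(t)=\alpha t+2\pi m(t-\sin t).$$
Both $|W|$ and $j$ are even in $t$, so only $i\sin\chi$ contributes.

Put $t=u/\sqrt L$. The even function $\hat\phi(ie^{it})$ has second derivative at $0$ tending to $-1/v$. So $|W(ie^{it})/W(i)|$ tends to $e^{-u^2/2v}$ and is at most $e^{-cu^2}$. Since $2\pi m/L\to6$,
$$\sqrt L\sin\chi=\alpha u+u^3+o(1+|\alpha|)$$
for fixed $u$, and the left side is always $O((1+|\alpha|)(|u|+|u|^3))$. Dominated convergence gives
$$M_n=c_n'L^{-n-3/2}\Big(\mathbb E\big[Z^{2n+2}(\alpha+Z^2)\big]+o(1+|\alpha|)\Big),\qquad c_n'\ne0.$$
For $n=0$ and $n=1$ the expectations are $v(\alpha+3v)$ and $3v^2(\alpha+5v)$. At least one has modulus $\gg1+|\alpha|$. So $|M_0|+|M_1|\gg L^{-5/2}$, while the error in (9) is $O(L^{-3})$. The claim is proved.

Along a further subsequence, $P/\big(W(\hat\tau)(|M_0|+|M_1|)\big)$ therefore converges locally uniformly on $\Omega$ to a nonzero rational function. This function has at most one zero in $\Omega$, counted with multiplicity, and none if $s=0$. Also $|M_0|+|M_1|$ lies between two fixed powers of $L$. Hence
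$$L^{-1}\log|P(x)|\to\phi_0\quad\text{for all but at most one }x\in\Omega.\tag{10}$$

### Step 3. Conclusion

By Theorem 3(b) the zeros stay in a fixed compact set. Part (b) now follows from (8), Step 2 and Hurwitz's theorem.

For $z\in\mathcal F$ define $U(j(z))=\phi(z)/\lambda$ above $\Gamma_\delta$, and $U(j(z))=\phi_0/\lambda$ otherwise. Then $U$ is continuous on $\mathbb C$ and harmonic off $\mathcal A_\delta\cup\mathcal B_\delta$. By (8) and (10), $D^{-1}\log|P|\to U$ almost everywhere.

The functions $D^{-1}\log|P|$ are averages of functions $\log|x-a|$ with $a$ bounded. So they are bounded in $L^2_{\rm loc}$, and the convergence holds in $L^1_{\rm loc}$. Hence the normalized counting measures converge to $\frac1{2\pi}\nabla^2U$.

This measure has no atoms, as $U$ is locally bounded. Away from finitely many points, its density is $\frac1{2\pi}$ times the jump of the normal derivative of $U$. We compute the jump in the coordinate $z$.

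- On $\mathcal B_\delta$ it is $|\nabla\phi|/\lambda=2\pi|E_2-\delta|/\lambda$.
- On the two sides of $\mathcal A_\delta$, the function $\lambda U$ equals $\phi(z)$ and $\phi(-1/z)$. At $z=te^{i\theta}$ their difference is $h(t\sin\theta)-h(t^{-1}\sin\theta)$. So the jump is $2\sin\theta\,h'(\sin\theta)/\lambda=2(6-2\pi\delta\sin\theta)/(1-\delta)$.

This proves (a).

Since $\mathcal A$ is closed, (a) shows that the upper limit of the proportion of zeros on $\mathcal A$ is at most $\mu_\delta(\mathcal A)=\mu_\delta(\mathcal A_\delta)$. Conversely, let $J$ be a compact subarc of the interior of $\mathcal A_\delta$. By (6) and (8), $R=2\cos\Theta+o(1)$ on $J$. So $J$ contains at least
$$\frac1\pi\int_J\Theta'\,d\theta-2=(\mu_\delta(J)+o(1))D$$
zeros. The proportion therefore tends to $\mu_\delta(\mathcal A_\delta)$. Lemma 6 and an integration give the formula in (c). The last sentence of (c) follows from (b) and Lemma 6. ∎

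## 5. Proof of Theorem 3(a)

Here $\hat\lambda\to0$. Put $a=D/(24\ell)$, $q(\tau)=a\omega$ and $q(z)=a\xi$. For $|\omega|\le2$, formula (7) reads
$$a^DW=\omega^{-D}e^{D(\omega+O(\hat\lambda))},\qquad\frac{K(\tau)}{j(\tau)-j(z)}=\frac{1+O(\hat\lambda)}{1-\omega/\xi+O(\hat\lambda)}.$$
The error in the exponent is holomorphic in $\omega$. The saddle $\hat\tau$ corresponds to a real number $\hat\omega=1+O(\hat\lambda)$. Our contours lie near $|\omega|=1$, so $z$ is the only possible pole above them.

Suppose first that $D$ is constant. For $z\in\mathcal A$ we have $\xi\to\infty$ uniformly, so
$$a^DP(j(z))\to\frac1{2\pi i}\oint e^{D\omega}\omega^{-D-1}d\omega=\frac{D^D}{D!}\ne0.$$

By passing to subsequences we may now assume $D\to\infty$. Let $\xi_0$ be a point of the Riemann sphere not on $\mathcal S$. The following estimates are uniform for $\xi$ near $\xi_0$.

*If $\xi_0$ is inside $\mathcal S$*, use the contour $|\omega|=1$. Then $|a^DI|\le e^{D+o(D)}$. The term $|a^DT(z)|=|e^\xi/\xi|^De^{o(D)}$ is exponentially larger. So $P(j(z))=T(z)(1+o(1))$.

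*If $\xi_0$ is outside $\mathcal S$*, use the contour $|\omega|=\hat\omega$, indented outwards around $\xi_0$ if $|\xi_0|=1$. A residue or an indentation occurs only if $|\xi_0|\le1$, and then $|e^{\xi_0}/\xi_0|<e$. So they contribute $O(e^{(1-c)D})$ to $a^DP$, whereas $|a^DW(\hat\tau)|=e^{D+o(D)}$. Laplace's method, with the Gaussian bound of Lemma 4(a), gives
$$P(j(z))=\frac{W(\hat\tau)}{\sqrt{2\pi D}}\Big(\frac1{1-1/\xi}+o(1)\Big).$$

In both cases there are eventually no zeros with $\xi$ near $\xi_0$. By compactness the rescaled zeros approach $\mathcal S$ uniformly. In particular no zero lies on $\mathcal A$.

Moreover, $D^{-1}\log|a^DP(j(z))|$ tends to $\log|e^\xi/\xi|$ inside $\mathcal S$ and to $1$ outside. Apply the argument of Step 3 to the monic polynomials $a^DP(X/a)$, where $X=aj(z)=1/\xi+o(1)$. The jump of the normal derivative across $\mathcal S$ is $|1-1/\xi|$, which gives the stated distribution. ∎

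## 6. Proof of Theorem 2

Fix $\epsilon$ and $k'$, and write $p=p_\epsilon$ and $\kappa=\kappa_\epsilon$. Let $\lambda_*,\phi_*,\tau_*,b_*$ be the objects attached to $\delta_\epsilon$. Then $\frac12<b_*<y_0$, $\phi_*(p)=\phi_*(\tau_*)$ and $m-\delta_\epsilon\ell=L(\lambda_*-\hat\lambda)$. Also
$$\Big|\frac{W(\tau)}{W(z)}\Big|=\exp\Big(L\big(\phi_*(\tau)-\phi_*(z)\big)+2\pi(m-\delta_\epsilon\ell)(\operatorname{Im}z-\operatorname{Im}\tau)\Big).\tag{11}$$

### 6.1. The case $m\le m_*-C$

Let $z=e^{i\theta}\in\mathcal A$ be non-elliptic. Put $y=\operatorname{Im}z$ and $u=|y-\operatorname{Im}p|$. Then
$$\phi_*(z)-\phi_*(\tau_*)\ge cu,\qquad|E_{k'}(z)|\ll u^\nu.\tag{12}$$
The first bound comes from the proof of Lemma 6. There $\psi'\ge c$ if $\epsilon=+$, and $\psi$ is concave with $\psi(y_0)>\psi(1)$ if $\epsilon=-$. The second holds because $u\asymp|z-\rho|$ if $\epsilon=+$, and $u\asymp|z-i|^2$ if $\epsilon=-$.

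Modulo $\mathbb Z$, the points equivalent to $z$ of height greater than $\frac12$ are $z$, $-1/z$ and $z'=-1/(z+1)$. Indeed, every other bottom row $(n_1,n_2)$ has $|n_1z+n_2|^2\ge2$. The height $y'=\frac12\tan\frac\theta2$ of $z'$ increases from $\frac12$ to $y_0$, so it equals $b_*$ at one interior point of $\mathcal A$. By (12) we can fix $\eta>0$, with $b_*+2\eta<y_0$, such that
$$\phi_*(z)\ge\phi_*(\tau_*+2i\eta)+c\quad\text{whenever }|y'-b_*|\le\eta.$$
Apply (5) on the line of height $B=b_*+2\eta$ for these $z$, and of height $B=b_*$ for all other $z$. In both cases $|j(\tau)-j(z)|\gg1$ on the line, uniformly in $z$.

*The third residue.* The term $T(z')$ occurs only if $y'>b_*+\eta$. Let $\delta'$ be the parameter of sign $\epsilon$ with $b_{\delta'}=b_*+\eta$. Lemma 7 gives $\phi_{\delta'}(z')<\phi_{\delta'}(z)$. For large $L$ we have $\hat\lambda\ge|1-\delta'|$, so (1) gives $\hat\phi(z')<\hat\phi(z)$. Since $|E_{k'}(z')|=|z+1|^{k'}|E_{k'}(z)|\ge|E_{k'}(z)|$, we get $|T(z')|\le|T(z)|$.

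*The integral.* If $B=b_*+2\eta$, then (11) and Lemma 4(a) give $|I/T(z)|\ll L^{O(1)}e^{-cL}$. If $B=b_*$, the same facts and (12) give
$$|I/T(z)|\ll L^{-1/2}u^\nu\exp\big(-cLu+2\pi(m-\delta_\epsilon\ell)(y-b_*)\big).$$
By the hypothesis on $m$,
$$2\pi(m-\delta_\epsilon\ell)(y-b_*)\le(\nu+\tfrac12)\log L+O(u\log L)-2\pi C(y_0-b_*).$$
Hence, for large $L$,
$$|I/T(z)|\ll(Lu)^\nu e^{-cLu/2}e^{-2\pi C(y_0-b_*)}\ll e^{-2\pi C(y_0-b_*)}.$$
The implied constants do not depend on $C$, $m$ or $z$.

For large $C$ and $L$, formula (6) thus gives $|R-2\cos\Theta|\le\frac32$. By continuity this holds on all of $\mathcal A$. The function $\Theta/\pi$ increases from $k/4$ to $k/3-m$. So the interior of $\mathcal A$ contains at least
$$\lfloor k/3\rfloor-m-\lceil k/4\rceil=D$$
zeros, and these are all the zeros.

There is therefore exactly one zero between consecutive solutions of $\Theta\in\pi\mathbb Z$. If $\hat\delta\to\delta\notin[\delta_+,\delta_-]$, then $\Theta'/(\pi D)$ tends uniformly to the density of $\mu_\delta$. This completes the proof of Theorem 1.

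### 6.2. The case $m\ge m_*+C$

Suppose that no $C$ works. Then there is a sequence with $L\to\infty$, $m-m_*\to\infty$ and all zeros on $\mathcal A$. We may assume that $\hat\lambda$ converges in $[0,\lambda_*]$. By Theorems 1(c) and 3(a), the limit must be $\lambda_*$.

Apply (5) on the horizontal line through $\hat\tau$, for $z$ in a fixed small disc about $p$. The poles above the line are the images of $z$ under the stabilizer of $p$. Since $\tau_*$ is not elliptic, Laplace's method as in Step 2 gives
$$I(j(z))=\sqrt{\frac{2\pi v}L}\,W(\hat\tau)\Big(\frac{K(\tau_*)}{j(\tau_*)-j(z)}+o(1)\Big),\qquad K(\tau_*)\neq0.$$
By (3), $\Lambda$ is smooth and increasing near $\lambda_*$, with $\Lambda(\lambda_*)=0$ and $\Lambda'(\lambda_*)=\kappa$. As $m-m_*\to\infty$, it follows that
$$|W(p)/W(\hat\tau)|=e^{L\Lambda(\hat\lambda)}=o(L^{-\nu-1/2}).$$

Let $z_0\in\mathcal A$ satisfy $|\operatorname{Im}z_0-\operatorname{Im}p|=1/L$. Since $G$ is Lipschitz, $|W(z_0)|\ll|W(p)|$. The distance $|\operatorname{Re}(z_0-p)|$ is $\asymp L^{-1}$ if $p=\rho$, and $\asymp L^{-1/2}$ if $p=i$. So $|E_{k'}(z_0+it)|\gg L^{-\nu}$ for small $t\ge0$. Therefore
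$$Q(t):=\Big|\frac{T(z_0+it)}{I(j(z_0+it))}\Big|\le o(1)\,e^{O(Lt)}.$$
On the other hand, $Q(t)\to\infty$ for each fixed small $t>0$, by Lemma 4(b). So the least $t_L>0$ with $Q(t_L)=1$ satisfies $t_L\to0$ and $Lt_L\to\infty$.

Put $z_1=z_0+it_L$ and $z=z_1+\zeta/L$, with $\zeta$ in a fixed compact set. Then $|z|-1\gg t_L$ and $|z+1|-1\gg t_L$. Thus $z$ is not equivalent to a point of $\mathcal A$, and the other poles are lower than $z$ by $\gg t_L$. For $\delta=\delta_\epsilon$ we have $h'(\operatorname{Im}p)>0$, so by (4) those poles contribute $O(e^{-cLt_L}|T(z)|)$.

Since $L|z_1-p|\to\infty$, we have $E_{k'}(z)/E_{k'}(z_1)\to1$. Hence
$$T(z)/T(z_1)\to e^{a\zeta},\qquad a=2\pi i\epsilon(\delta_\epsilon-E_2(p))\ne0.$$
Along a subsequence we therefore have, locally uniformly in $\zeta$,
$$\frac{P(j(z_1+\zeta/L))}{I(j(z_1))}\to1+\omega e^{a\zeta},\qquad|\omega|=1.$$
The limit has zeros. By Hurwitz's theorem there is a zero off $\mathcal A$, a contradiction. ∎

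## 7. Consequences for earlier statements

**Corollary 8.** *If $m/\ell\to\delta\in(\delta_+,\delta_-)\setminus\{1\}$, a positive proportion of the zeros stays away from $\mathcal A\cup\mathcal S_\delta$. So the conjecture of [CJ] fails for every such $\delta$.*

*Proof.* Both $\Gamma_\delta$ and $\mathcal S_\delta$ are graphs of continuous 1-periodic functions that are real-analytic off $x_\epsilon+\mathbb Z$. Above $x_\epsilon$ they have $|q|=r$ and $|q|=\lambda/24$ respectively. These values differ, because
$$\lambda/24-r=3\epsilon r^2+4r^3+7\epsilon r^4+\cdots\ne0.$$
So the two curves meet in finitely many points modulo $\mathbb Z$. By Lemma 6, $\mathcal B_\delta$ contains a nondegenerate compact arc disjoint from the unit circle and from $\mathcal S_\delta$. This arc has positive $\mu_\delta$-measure. ∎

In particular, the condition $D=o(|\ell|)$ in the Szegő law of Theorem 3(a) cannot be weakened.

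**A correction.** Theorem A of [CJ] summarizes the computed lower bound by the line $1-2.9832(\delta-0.6194)$ on $[0.6194,0.9546)$. This line is not a valid lower bound on the whole interval. At $\delta=0.945$, formula (1) gives
$$r\approx0.002276,\qquad\phi_0\approx0.3895,\qquad\phi(e^{i(\pi/2+0.05)})\approx0.3882.$$
Hence $\theta_\delta<\pi/2+0.05$ and $\Pi(0.945)<0.019$, while the line gives more than $0.028$.

**The first zero off the arc.** Conjecture 1 of [Z] predicts that, for $k=12\ell$, the least $m$ with a zero off $\mathcal A$ is $5\ell/8+O(1)$. The threshold conjectured in [CJ] is $m/\ell=0.6265\ldots$. Theorem 2 disproves both. Its logarithmic term also explains the dependence on $k'$ in the experiments of [CJ] at $\ell=1500$:

| $k'$ | 0 | 6 | 4 | 10 | 8 |
|---|---|---|---|---|---|
| $m_*$ | 933.3 | 933.3 | 939.2 | 939.2 | 945.0 |
| least $m$ observed in [CJ] | 936 | 937 | 942 | 943 | 946 |

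Finally, the integral formula proves Conjecture 2 of [Z].

**Proposition 9.** *If $0\le m<\ell$, then $P$ has no zero in $[1728,\infty)$.*

*Proof.* Expand $P(x)=I(x)$ about $x=1728$, using $j-1728=E_6^2/\Delta$. For $0\le n\le D$, the coefficient of $(x-1728)^n$ in $P$ equals the coefficient of $q^{D-n}$ in
$$(q/\Delta)^{\ell-n}\,E_{14-k'}\,E_6^{-2n-2}.$$
Since $n\le\ell$, this series is a product of nonnegative powers of $q/\Delta$ and $E_4$ with a positive power of $1/E_6$. Each of $q/\Delta$, $E_4$ and $1/E_6$ has positive coefficients. So all $D+1$ Taylor coefficients of $P$ at $1728$ are positive. ∎
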